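\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of the large time decay of the fluid-structure semigroup under the Navier boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the linearized motion of a rigid body of arbitrary shape in a viscous incompressible fluid in 3D, with the Navier slip-with-friction condition at the interface. We give a short proof of the $L^q$-$L^r$ estimates of the associated semigroup, due to Hishida and Jin. The resolvent is compared with that of the Laplacian in the whole space, and the difference is controlled by a single energy estimate. Neither spectral analysis near the origin nor a separate theory of local energy decay is needed, and the boundedness of the semigroup is proved along the way. The argument also improves the result: the gradient decays at the rate of the heat semigroup for all exponents.

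\noindent
MSC: 35Q35, 76D05

\noindent
Keywords: Fluid-structure interaction, Navier boundary condition, Resolvent estimate, Decay estimate.
\end{abstract}

\section{Introduction}

Let a rigid body $\B$ move freely in a viscous incompressible fluid which occupies $\Omega=\R^3\setminus\overline{\B}$ and may slip along $\partial\Omega$. After linearization at the rest state, the fluid velocity $u$, the pressure $p$, and the translational and angular velocities $\eta,\omega$ of the body satisfy
\begin{equation}
\partial_tu=\Delta u-\nabla p,\quad \dv u=0\quad\mbox{in $\Omega\times(0,\infty)$},
\label{stokes}
\end{equation}
\begin{equation}
\nu\cdot(u-\eta-\omega\times x)=0,\quad
[(2\DD u)\nu]_\tau+\alpha(u-\eta-\omega\times x)_\tau=0\quad\mbox{on $\partial\Omega$},
\label{bc}
\end{equation}
\begin{equation}
m\frac{d\eta}{dt}=-\int_{\partial\Omega}(2\DD u-p\mathbb I)\nu\,d\sigma,\qquad
J\frac{d\omega}{dt}=-\int_{\partial\Omega}x\times(2\DD u-p\mathbb I)\nu\,d\sigma,
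\label{newton}
\end{equation}
and $u$ vanishes at infinity. Here $\DD u$ is the symmetric part of $\nabla u$, the unit normal $\nu$ points into $\B$, the subscript $\tau$ marks the tangential part, and $\alpha=\alpha(x)\ge0$ is the friction coefficient. The body has constant density $\rho>0$, mass $m=\rho|\B|$ and inertia tensor $J=\rho\int_\B(|x|^2\mathbb I-x\otimes x)\,dx$.

For a fixed obstacle with the no-slip condition, $L^q$-$L^r$ estimates of the Stokes semigroup go back to Iwashita \cite{I89} and to Maremonti and Solonnikov \cite{MS97}. For a free body with the no-slip condition they were proved by Ervedoza, Maity and Tucsnak \cite{EMT23}, see also Hishida \cite{H24}. Jin \cite{J26} showed that \eqref{stokes}--\eqref{newton} with constant $\alpha>0$ generates a bounded analytic semigroup, and obtained decay estimates with a small loss for the derivatives.

Hishida and Jin \cite[Theorem 2.1]{HJ26} removed the loss and covered all $\alpha\ge0$. Their proof starts from the bounded analyticity. It then studies the exterior Stokes resolvent and a $6\times6$ matrix near $\lambda=0$, derives local energy decay for compactly supported data, extends it to general data, and finally estimates the solution near infinity. A second proof \cite[Section 7]{HJ26} reaches the local energy decay by a differential inequality, and retains the starting point and the last two stages.

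Our objective is to replace all of this, including the bounded analyticity, by one a priori estimate (Proposition \ref{key}). Let $A$ be the fluid-structure operator, $(\lambda+A)U=F$ and $V=(\lambda-\Delta)^{-1}F$ in $\R^3$. We modify $V$ so that it becomes \emph{constant} near the body. Since a free body can be carried along by a uniform flow, the modified field satisfies the boundary conditions. It solves the equation up to a compactly supported error of the size of $\nabla V$. The energy identity bounds the response to this error in $L^6$, uniformly as $\lambda\to0$. For $q\ge6$ this is already enough to show that $U$ obeys the same estimates as $V$, up to first derivatives. Smaller exponents are then reached by duality, interpolation and the Calder\'on--Zygmund inequality.

As the error involves $\nabla V$ and not $V$, half a power of $t$ is gained. In particular the gradient rate of \cite{HJ26}, whose optimality was left open in \cite[Remark 2.1]{HJ26}, is not optimal for $r>3$. A similar gain was found by Shibata and Shimizu \cite{SSh07} for a fixed obstacle with the Neumann condition.

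Several ingredients have earlier sources. Comparison with the whole space problem is classical, see \cite{BS87,I89}, and it is combined with energy estimates in \cite{MS97}. A solenoidal cut-off to a constant is used for small bodies by Feireisl, Roy and Zarnescu \cite{FRZ23}. The treatment of large $\lambda$ as a perturbation of the fixed obstacle follows Maity and Tucsnak \cite{MT18}. The classification of the non-decaying motions, the control of the rigid motion through Korn's inequality, and the duality argument for data in divergence form appear in \cite{HJ26}. We prove what we need of these, and use no result of \cite{HJ26} or \cite{J26}. Apart from the classical tools recalled in subsections \ref{op} and \ref{known}, we rely only on the estimate of Shibata and Shimada \cite{SS07} for a fixed obstacle and large $\lambda$, which says nothing about decay.

Section \ref{result} introduces the operator and states the theorem. Section \ref{pre} contains preparatory results. The a priori estimate is proved in section \ref{resolvent}, and the theorem in section \ref{proof}.

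\section{Results}
\label{result}

\subsection{The operator}
\label{op}

Let $B_R$ be the open ball of radius $R$ about the origin. As in \cite{HJ26}, both $\B$ and $\Omega$ are connected, $\overline\B\subset B_1$, $\int_\B x\,dx=0$ and $\partial\Omega\in C^{2,1}$. The function $\alpha\in C^1(\partial\Omega)$ is nonnegative. We fix $\phi\in C_0^\infty(B_2)$, real valued, with $\phi=1$ near $\overline{B_1}$, and set
\[
D=B_2\setminus\overline{B_1},\qquad \Omega_2=\Omega\cap B_2,\qquad
\Sigma=\{\lambda\in\mathbb C\setminus\{0\};\ |\arg\lambda|\le3\pi/4\}.
\]
Function spaces are complex, $1<q<\infty$, and $q'$ is the conjugate exponent. We write $\|\cdot\|_{q,E}$ for the norm of $L^q(E)$ and omit $E=\R^3$.

Our fields may jump across $\partial\Omega$. For this reason, \emph{derivatives inside norms are taken in $\Omega$ and $\B$ separately}: $\|\nabla^jU\|_r$ is the norm in $L^r(\Omega\cup\B)$, and $W^{2,q}$ without a domain means $W^{2,q}(\Omega\cup\B)$. Symmetry and orthogonality refer to the bilinear pairing
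\[
\langle U,V\rangle=\int_\Omega U\cdot V\,dx+\rho\int_\B U\cdot V\,dx.
\]

Let ${\rm RM}$ be the space of rigid motions $\eta+\omega\times x$, and put
\[
L^q_{\rm R}=\{U\in L^q(\R^3)^3;\ U|_\B\in{\rm RM}\},\qquad
X_q=\{U\in L^q_{\rm R};\ \dv U=0\mbox{ in }\R^3\}.
\]
For $U\in X_q$ we write $u=U|_\Omega$ and $U_b=U|_\B=\eta+\omega\times x$, and likewise for other letters. Then $\nu\cdot(u-U_b)=0$ on $\partial\Omega$. The fields with $U_b=0$ form the usual space $L^q_\sigma(\Omega)$, extended by zero, in which $C^\infty_{0,\sigma}(\Omega)$ is dense. The fields
\[
\tfrac12\operatorname{rot}\big(\phi\,(\eta\times x-|x|^2\omega)\big),
\]
which equal $\eta+\omega\times x$ in $B_1$, form a six-dimensional space $\mathcal L$, and $X_q=L^q_\sigma(\Omega)\oplus\mathcal L$.

Let $PF$ be the Helmholtz projection of $F|_\Omega$ onto $L^q_\sigma(\Omega)$. It is bounded on $L^q$, symmetric and independent of $q$, and $PF=0$ exactly when $F|_\Omega$ is a gradient \cite{Mi82,Ga11}. The space $(I-P)\mathcal L$ is therefore an orthogonal complement of $L^q_\sigma(\Omega)$ in $X_q$ for every $q$. With a real orthonormal basis $e_1,\dots,e_6$ of this space,
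\begin{equation}
\PP F=PF+\sum_{k=1}^6\langle F,e_k\rangle e_k
\label{proj}
\end{equation}
is a bounded symmetric projection of $L^q(\R^3)^3$ onto $X_q$, independent of $q$. The field $\PP F\in X_q$ is characterized by $F-\PP F\perp X_{q'}$. Hence $\PP$ agrees on $L^q_{\rm R}$ with the projection used in \cite{H24,HJ26}.

The system \eqref{stokes}--\eqref{newton} reads $dU/dt+AU=0$, where $A=\PP\mathscr A$,
\[
D_q(A)=\{U\in X_q\cap W^{2,q};\ [(2\DD u)\nu]_\tau+\alpha(u-U_b)_\tau=0\mbox{ on }\partial\Omega\},
\]
and $\mathscr AU=-\Delta u$ in $\Omega$, while
\[
\mathscr AU=\frac1m\int_{\partial\Omega}(2\DD u)\nu\,d\sigma+\Big(J^{-1}\int_{\partial\Omega}y\times(2\DD u)\nu\,d\sigma_y\Big)\times x\quad\mbox{in }\B.
\]
A solenoidal field $\Psi\in W^{2,q}(\R^3)$ which is rigid in $B_1$ belongs to $D_q(A)$, and $\mathscr A\Psi=-\Delta\Psi$.

Let $U\in D_q(A)$ and $V\in D_{q'}(A)$. The integral over $\B$ contributes $\int_{\partial\Omega}(2\DD u)\nu\cdot V_b\,d\sigma$ to $\langle\mathscr AU,V\rangle$, and $v-V_b$ is tangential on $\partial\Omega$. Integration by parts thus gives
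\begin{equation}
\langle AU,V\rangle=a(U,V):=2\int_\Omega\DD u:\DD v\,dx+\int_{\partial\Omega}\alpha\,(u-U_b)\cdot(v-V_b)\,d\sigma.
\label{green}
\end{equation}

\subsection{Motions which do not decay}

Following \cite{HJ26}, we distinguish three cases and associate $\widetilde\omega$ with each vector $\omega$:
\begin{center}
\begin{tabular}{lll}
(i)&$\alpha\equiv0$, $\B$ is a ball:&$\widetilde\omega=0$;\\
(ii)&$\alpha\equiv0$, $\B$ is axisymmetric about one axis&\\
&$\R\gamma$ only, $|\gamma|=1$:&$\widetilde\omega=\omega-(\gamma\cdot\omega)\gamma$;\\
(iii)&all other cases:&$\widetilde\omega=\omega$.
\end{tabular}
\end{center}
Note that $|\widetilde\omega|=|\gamma\times\omega|$ in case (ii). For $F\in L^q_{\rm R}$, let $\widetilde F$ be the field obtained by replacing the angular velocity $\omega$ of $F|_\B$ with $\widetilde\omega$. The three cases can be handled together by means of the spaces
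\[
N=\{b\chi_\B;\ b\in{\rm RM},\ \nu\cdot b=0\mbox{ and }\alpha b=0\mbox{ on }\partial\Omega\},\qquad
Y_q=\{U\in X_q;\ U\perp N\}.
\]
Clearly $N\subset D_q(A)$ and $AN=\{0\}$. By \eqref{green}, $A$ maps $D_q(A)$ into $Y_q$. So the decomposition $X_q=Y_q\oplus N$ reduces $A$.

\begin{lemma}
\label{kernel}
For $F\in L^q_{\rm R}$ we have $F-\widetilde F\in N$ and $\widetilde F\perp N$. In particular, a field which is constant in $\B$ is orthogonal to $N$.
\end{lemma}

\begin{proof}
It suffices to determine the real elements of $N$. A nonzero rigid motion vanishes at most on a line, so $N=\{0\}$ if $\alpha\not\equiv0$.

Let $\alpha\equiv0$. A rigid motion $b$ is tangent to $\partial\Omega$ if and only if its flow, which consists of isometries, preserves $\B$. Such a flow fixes the centroid $0$. Thus the nonzero tangent motions are the fields $\zeta\times x$ for which $\R\zeta$ is an axis of symmetry. Rotations about two different axes generate $SO(3)$, and in that event $\B$ is a ball, because $\B$ and $\Omega$ are connected. Hence $N$ consists of the fields $(\zeta\times x)\chi_\B$, with $\zeta$ arbitrary in case (i), $\zeta\in\mathbb C\gamma$ in case (ii), and $\zeta=0$ in case (iii).

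This shows $F-\widetilde F\in N$. Moreover $\langle\widetilde F,(\zeta\times x)\chi_\B\rangle=\widetilde\omega\cdot J\zeta$, which is zero in all three cases. Indeed, in case (ii) the matrix $J$ commutes with the rotations about $\gamma$, so that $J\gamma$ is parallel to $\gamma$.
\end{proof}

\subsection{Main theorem}

By Proposition \ref{gen} below, $-A$ generates an analytic semigroup $e^{-tA}$ on $X_q$.

\begin{theorem}
\label{main}
Let $\partial\Omega\in C^{2,1}$ and let $\alpha\in C^1(\partial\Omega)$ be nonnegative. Let $1<q<\infty$, $q\le r\le\infty$ and $j\in\{0,1,2\}$, with $r<\infty$ if $j=2$. Set
\[
\beta=\frac32\Big(\frac1q-\frac1r\Big),\qquad \delta_0=\delta_1=0,\qquad \delta_2=\max\Big\{\frac12-\frac3{2r},0\Big\}.
\]
The following estimates hold for all $t>0$, with constants independent of $t$, $F$ and $G$.
\begin{enumerate}
\item
For $F\in X_q$, the components $u,\eta,\omega$ of $e^{-tA}F$ satisfy
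\begin{equation}
\|\nabla^ju(t)\|_{r,\Omega}\le Ct^{-\frac j2-\beta}(1+t)^{\delta_j}\|\widetilde F\|_q,
\label{d-fluid}
\end{equation}
\begin{equation}
|\eta(t)|+(1+t)^{\frac12}|\widetilde\omega(t)|\le C(1+t)^{-\frac3{2q}}\|\widetilde F\|_q,
\label{d-body}
\end{equation}
and, for every integer $k\ge1$,
\begin{equation}
\|\partial_t^ke^{-tA}F\|_r\le C_kt^{-k-\beta}\|\widetilde F\|_q.
\label{d-time}
\end{equation}
\item
Let $G\in L^q(\R^3)^{3\times3}$ satisfy $\dv G\in L^s_{\rm R}$ for some $s\in(1,\infty)$, $G\nu=0$ on $\partial\Omega$, and $\widetilde{\dv G}=\dv G$. Then
\begin{equation}
\|\nabla^je^{-tA}\PP\dv G\|_r\le Ct^{-\frac{1+j}2-\beta}(1+t)^{\delta_j}\|G\|_q.
\label{d-div}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This contains all four parts of \cite[Theorem 2.1]{HJ26}. There, $\delta_j$ is replaced by the number $\max\{\frac j2-\frac3{2r},0\}\ge\delta_j$, the factor $(1+t)^{1/2}$ is absent from \eqref{d-body}, and \eqref{d-div} carries the additional factor $(1+t)^{\max\{\frac3{2q}-1,0\}}$. The nonlinear stability result \cite[Theorem 2.2]{HJ26} is deduced in that paper from the linear estimates, and we do not revisit this deduction.
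\end{remark}

\section{Preparatory results}
\label{pre}

\subsection{Known estimates}
\label{known}

We use the following results.

\smallskip\noindent
(a) \emph{Fixed obstacle with full slip} \cite{SS07}. Let $\lambda\in\Sigma$, $|\lambda|\ge1$, $f\in L^q(\Omega)$ and $h\in W^{1,q}(\Omega)$ with $\nu\cdot h=0$ on $\partial\Omega$. There is a unique $v\in W^{2,q}(\Omega)\cap L^q_\sigma(\Omega)$ such that $\lambda v-P\Delta v=Pf$ and $[(2\DD v)\nu]_\tau=h$ on $\partial\Omega$. With norms in $L^q(\Omega)$, it satisfies
\begin{equation}
[v]_\lambda:=|\lambda|\|v\|+|\lambda|^{\frac12}\|\nabla v\|+\|\nabla^2v\|\le C\big(\|f\|+|\lambda|^{\frac12}\|h\|+\|\nabla h\|\big).
\label{SS}
\end{equation}

\noindent
(b) \emph{Sobolev and Korn inequalities} \cite{Ga11,It90,SSo89}. For all $w\in W^{1,2}(\Omega)^3$,
\begin{equation}
\|w\|_{6,\Omega}+\|w\|_{2,\partial\Omega}\le C\|\nabla w\|_{2,\Omega}\le C\|\DD w\|_{2,\Omega}.
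\label{korn}
\end{equation}

\noindent
(c) \emph{Bogovskii's operator} \cite[Section III.3]{Ga11}. There is a bounded linear map $\mathbb B:W^{1,q}_0(D)\to W^{2,q}_0(D)^3$ such that $\dv\mathbb Bg=g$ whenever $\int_Dg\,dx=0$. We extend $\mathbb Bg$ by zero.

\smallskip\noindent
(d) \emph{Mikhlin's theorem.} The Helmholtz projection $P_0$ of $\R^3$ is bounded on $L^q$, and
\begin{equation}
|\lambda|\|V\|_q+\|\nabla^2V\|_q\le C\|(\lambda-\Delta)V\|_q,\qquad V\in W^{2,q}(\R^3),\ \lambda\in\Sigma\cup\{0\}.
\label{mikhlin}
\end{equation}
For $\lambda\in\Sigma$, the multiplier $(\lambda-\Delta)^{-1}$ maps $L^q(\R^3)$ onto $W^{2,q}(\R^3)$.

\smallskip\noindent
(e) \emph{Gagliardo--Nirenberg inequality.} If $j\in\{0,1\}$, $q\le r\le\infty$ and $\sigma:=\frac j2+\frac32(\frac1q-\frac1r)<1$, then
\begin{equation}
\|\nabla^jU\|_r\le C\|U\|_{W^{2,q}}^\sigma\|U\|_q^{1-\sigma}.
\label{GN}
\end{equation}
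For a function on $\R^3$ or on a half-space, the same holds with the $W^{2,q}$-norm replaced by the $L^q$-norm of the second derivatives.

\subsection{Large values of the resolvent parameter}

\begin{proposition}
\label{gen}
There is $\lambda_q\ge1$ such that $\lambda+A:D_q(A)\to X_q$ is bijective for $\lambda\in\Sigma$ with $|\lambda|\ge\lambda_q$, and
\begin{equation}
|\lambda|\|U\|_q+\|U\|_{W^{2,q}}\le C\|(\lambda+A)U\|_q.
\label{large}
\end{equation}
Consequently $-A$ generates an analytic semigroup on $X_q$, and
\begin{equation}
\|U\|_{W^{2,q}}\le C\big(\|AU\|_q+\|U\|_q\big),\qquad U\in D_q(A).
\label{graph}
\end{equation}
\end{proposition}

\begin{proof}
Extend $\alpha$ to a compactly supported $C^1$ function. For $v\in W^{2,q}(\Omega)\cap L^q_\sigma(\Omega)$ and $h=-\alpha v$, the terms with $h$ in \eqref{SS} are at most $C|\lambda|^{-1/2}[v]_\lambda$. By the contraction principle, for large $\lambda\in\Sigma$ the equation $\lambda v-P\Delta v=Pf$ has a unique solution in $D_q(A)\cap L^q_\sigma(\Omega)$, and $[v]_\lambda\le C\|f\|_{q,\Omega}$.

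Since $\mathcal L\subset D_q(A)$, every $U\in D_q(A)$ splits as $v+\ell$ with $v\in D_q(A)\cap L^q_\sigma(\Omega)$ and $\ell\in\mathcal L$. In particular $D_q(A)$ is dense in $X_q$. Put $A_0U=-P\Delta v$. By the first paragraph, $\lambda+A_0$ is bijective and satisfies \eqref{large} for large $\lambda\in\Sigma$. By \eqref{proj},
\[
(A-A_0)U=A\ell+\sum_{k=1}^6\langle\mathscr Av,e_k\rangle e_k.
\]
So $A-A_0$ has finite rank, and it is bounded from the $W^{2,q}$-norm to $X_q$.

Let $\|F_n\|_q\le1$ and $\lambda_n\to\infty$ in $\Sigma$. The fields $(\lambda_n+A_0)^{-1}F_n$ are bounded in $W^{2,q}$ and tend to zero in $L^q$, hence weakly in $W^{2,q}$. Their images under $A-A_0$ therefore tend to zero in norm. This means that $\|(A-A_0)(\lambda+A_0)^{-1}\|\to0$ as $\lambda\to\infty$ in $\Sigma$, and a Neumann series completes the proof.
\end{proof}

\subsection{Cut-off to a constant}

Let $U\in W^{2,q}$ be solenoidal in $\R^3$, and let $c$ be its mean value over $D$. Define
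\[
\Pi U=c+(1-\phi)(U-c)+\mathbb B[\nabla\phi\cdot(U-c)].
\]
The argument of $\mathbb B$ has integral zero because $\dv U=0$. Thus $\Pi U\in W^{2,q}(\R^3)$ is solenoidal, equals $c$ in $B_1$, and equals $U$ outside $B_2$. By Lemma \ref{kernel} and the Poincar\'e inequality in $D$,
\begin{equation}
\Pi U\in D_q(A)\cap Y_q,\qquad \|\Pi U-c\|_{W^{2,q}(B_2)}\le C\|\nabla U\|_{W^{1,q}(D)}.
\label{Pi}
\end{equation}

\begin{lemma}
\label{far}
Let $U\in D_q(A)$.
\begin{enumerate}
\item If $\lambda\in\Sigma$, $1<s<q$ and $(\lambda+A)U\in L^s(\R^3)$, then $U\in D_s(A)$.
\item We have $\|\nabla^2U\|_q\le C\big(\|AU\|_q+\|\nabla u\|_{W^{1,q}(\Omega_2)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\in\Sigma\cup\{0\}$ and $F=(\lambda+A)U$. Since $P\PP=P$, there is a pressure $p$ with $\lambda u-\Delta u+\nabla p=F$ in $\Omega$. We normalize it by $\int_Dp\,dx=0$. The field
\[
g=(\lambda-\Delta)\Pi U+\nabla\big((1-\phi)p\big)\in L^q(\R^3)
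\]
equals $F$ outside $B_2$, and $(\lambda-\Delta)\Pi U=P_0g$.

In the first item $g\in L^s(\R^3)$, so $\Pi U=(\lambda-\Delta)^{-1}P_0g\in W^{2,s}(\R^3)$. As $U=\Pi U$ outside $B_2$, we get $U\in D_s(A)$.

For the second item take $\lambda=0$. Then $\|p\|_{W^{1,q}(D)}\le C\|F+\Delta u\|_{q,D}$. Together with \eqref{mikhlin} and \eqref{Pi} this gives
\[
\|\nabla^2\Pi U\|_q\le C\|g\|_q\le C\big(\|F\|_q+\|\nabla u\|_{W^{1,q}(D)}\big).
\]
It remains to recall that $U=\Pi U$ outside $B_2$ and $\nabla^2U=0$ in $\B$.
\end{proof}

By the first item, the resolvents in $X_s$ and $X_q$ agree on $X_s\cap X_q$ for large $\lambda$. By \eqref{green}, the resolvents in $X_q$ and $X_{q'}$ are adjoint to each other. Hence $e^{-tA}$ is independent of $q$ and symmetric.

\subsection{Coercivity}

\begin{lemma}
\label{coercive}
For all $W\in D_2(A)\cap Y_2$ we have $\|W\|_6^2\le C\,a(W,\overline W)$.
\end{lemma}

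\begin{proof}
The fluid part is covered by \eqref{korn}. By the definition of $N$, the expression $\|\nu\cdot b\|_{2,\partial\Omega}+\|\sqrt\alpha\,b\|_{2,\partial\Omega}$ is a norm on the finite-dimensional space of $b\in{\rm RM}$ with $b\chi_\B\perp N$. Since $\nu\cdot W_b=\nu\cdot w$ on $\partial\Omega$, it follows that
\[
\|W_b\|_{6,\B}\le C\big(\|w\|_{2,\partial\Omega}+\|\sqrt\alpha\,(w-W_b)\|_{2,\partial\Omega}\big).
\]
We conclude by using \eqref{korn} again.
\end{proof}

\section{From the whole space to the fluid-structure resolvent}
\label{resolvent}

\begin{proposition}
\label{key}
Let $6\le q<\infty$, $q\le r\le\infty$, $j\in\{0,1\}$ and $\sigma=\frac j2+\frac32(\frac1q-\frac1r)$. There is a constant $C$ such that
\begin{equation}
\|\nabla^jU\|_r\le C|\lambda|^{\sigma-1}\|F\|_q,\qquad
\|\nabla^2U\|_q\le C\big(1+|\lambda|^{-\frac12+\frac3{2q}}\big)\|F\|_q
\label{apriori}
\end{equation}
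for all $\lambda\in\Sigma$ and $U\in D_q(A)\cap Y_q$, where $F=(\lambda+A)U$.
\end{proposition}

\begin{proof}
Note that $\sigma\le\frac12+\frac3{2q}<1$. For $|\lambda|\ge\lambda_q$ the claim follows from \eqref{large} and \eqref{GN}.

Let $|\lambda|<\lambda_q$ and $V=(\lambda-\Delta)^{-1}F$. The field $V$ is solenoidal. By \eqref{mikhlin} and the whole space form of \eqref{GN}, it satisfies \eqref{apriori} in place of $U$. We claim that
\begin{equation}
\|U-V\|_{W^{2,q}}\le CM,\qquad M:=|\lambda|^{-\frac12+\frac3{2q}}\|F\|_q.
\label{compare}
\end{equation}
This suffices, because $W^{2,q}\subset W^{1,r}(\Omega\cup\B)$ and $M\le C|\lambda|^{\sigma-1}\|F\|_q$ for $|\lambda|<\lambda_q$.

Set
\[
Z=V-\Pi V,\qquad H=(\lambda-\Delta)Z,\qquad W=U-\Pi V.
\]
Both $Z$ and $H$ vanish outside $B_2$. By \eqref{Pi} and the Poincar\'e inequality in $B_2$,
\begin{equation}
\|H\|_q+\|Z\|_{W^{2,q}}\le C\|\nabla V\|_{W^{1,q}(B_2)}\le C\big(\|\nabla V\|_\infty+\|\nabla^2V\|_q\big)\le CM.
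\label{error}
\end{equation}
Furthermore $W\in D_q(A)\cap Y_q$, and $\mathscr A\Pi V=-\Delta\Pi V$ yields
\[
(\lambda+A)W=F-\PP(\lambda-\Delta)\Pi V=F-\PP(F-H)=\PP H.
\]
As $\PP H\in L^2$, Lemma \ref{far} shows that $W\in D_2(A)$. We may therefore test the equation with $\overline W$:
\[
\lambda\langle W,\overline W\rangle+a(W,\overline W)=\langle H,\overline W\rangle.
\]
Since $|\arg\lambda|\le3\pi/4$, the modulus of the left-hand side is at least $a(W,\overline W)/\sqrt2$. Lemma \ref{coercive} now gives $\|W\|_6^2\le C\|H\|_{6/5}\|W\|_6$, and hence $\|W\|_6\le CM$.

Finally, \eqref{graph} and the equation for $W$ give $\|W\|_{W^{2,q}}\le C(\|H\|_q+\|W\|_q)$. Because $q\ge6$, for every $\varepsilon>0$ we have
\[
\|W\|_q\le\|W\|_6^{6/q}\|W\|_\infty^{1-6/q}\le\varepsilon\|W\|_{W^{2,q}}+C_\varepsilon\|W\|_6.
\]
Choosing $\varepsilon$ small, we obtain $\|W\|_{W^{2,q}}\le CM$. Since $U-V=W-Z$, this and \eqref{error} prove \eqref{compare}.
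\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

For $F\in L^q(\R^3)^3$ define
\[
S(t)F=e^{-tA}\,\widetilde{\PP F}.
\]
By Lemma \ref{kernel}, $F\mapsto\widetilde{\PP F}$ is the symmetric projection onto $Y_q$, and $e^{-tA}$ preserves $Y_q$. Thus $S(t+s)=S(t)S(s)$, and both $S(t)$ and $AS(t)=-\partial_tS(t)$ are symmetric and independent of $q$. We write $\|\cdot\|_{q\to r}$ for the operator norm from $L^q$ to $L^r$. The main point is to prove
\begin{equation}
\|\nabla^jS(t)\|_{q\to r}\le Ct^{-\frac j2-\frac32(\frac1q-\frac1r)}(1+t)^{\delta_j},\qquad t>0,
\label{goal}
\end{equation}
for all $j,q,r$ as in the theorem.

\medskip\noindent
{\it 1. Bounded analyticity.}
Let $q\ge6$, and consider the set of $\lambda\in\Sigma$ for which $\lambda+A$ is invertible in $Y_q$. It is relatively open, and nonempty by Proposition \ref{gen}. It is also closed in $\Sigma$, since Proposition \ref{key} bounds the inverse by $C/|\lambda|$. So it is all of $\Sigma$, and $e^{-tA}$ is a bounded analytic semigroup on $Y_q$. Therefore
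\begin{equation}
\|S(t)\|_{q\to q}+t\|AS(t)\|_{q\to q}\le C,\qquad t>0.
\label{bounded}
\end{equation}
By duality this also holds for $q\le6/5$, and by the Riesz--Thorin theorem for all $q\in(1,\infty)$.

\medskip\noindent
{\it 2. The case $q\ge6$.}
Apply Proposition \ref{key} to $U=S(t)F$ with $\lambda=1/t$. By \eqref{bounded} we have $\|(\lambda+A)U\|_q\le Ct^{-1}\|F\|_q$. This gives \eqref{goal} for $j\le1$, and for $j=2$ with $r=q$.

\medskip\noindent
{\it 3. The case $j=0$.}
Interpolate between $\|S(t)\|_{6\to\infty}\le Ct^{-1/4}$ and $\|S(t)\|_{s\to s}\le C$, where $1<s<\infty$. This yields \eqref{goal} with $j=0$ whenever $q<r<\infty$ and
\[
\vartheta:=6\Big(\frac1q-\frac1r\Big)\le1-\frac1q,
\]
on taking $s=(1-\vartheta)r$ and the weight $\vartheta$. Finitely many such steps lead from any $q$ to any finite $r>q$, so the semigroup property removes the restriction on $\vartheta$.

For $q<6$ we now write $S(t)=S(t/2)S(t/2)$ and pass through $L^6$. By step 2, this gives \eqref{goal} for $r=\infty$ and $j\le1$, and also
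\begin{equation}
\|\nabla S(t)\|_{q\to\infty}+\|\nabla^2S(t)\|_{q\to6}\le Ct^{-\frac12-\frac3{2q}},\qquad t\ge1.
\label{local}
\end{equation}

\medskip\noindent
{\it 4. Derivatives for $q<6$.}
Let $r=q<6$ and $U=S(t)F$. For $t\le1$, \eqref{goal} follows from \eqref{bounded}, \eqref{graph} and \eqref{GN}. For $t\ge1$, we insert \eqref{bounded} and \eqref{local} into the second item of Lemma \ref{far} and obtain
\[
\|\nabla^2U\|_q\le C\big(t^{-1}+t^{-\frac12-\frac3{2q}}\big)\|F\|_q.
\]
This is \eqref{goal} for $j=2$.

The six half-spaces $\{\pm x_i>1\}$ lie in $\Omega$ and cover $\R^3$ except for a cube. The half-space form of \eqref{GN} therefore gives, for $q\le3$ and $t\ge1$,
\[
\|\nabla U\|_q\le C\big(\|\nabla^2U\|_q^{1/2}\|U\|_q^{1/2}+\|\nabla U\|_\infty\big)\le Ct^{-\frac12}\|F\|_q.
\]
The Riesz--Thorin theorem and step 2 extend this bound to $3<q<6$.

We have now proved \eqref{goal} for $r=q$ and every $q$. Composition with the case $j=0$ gives it for all finite $r$, and $r=\infty$ was settled in steps 2 and 3.

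\medskip\noindent
{\it 5. Proof of \eqref{d-fluid}--\eqref{d-time}.}
For $F\in X_q$ we have
\[
e^{-tA}F=S(t)\widetilde F+(F-\widetilde F),
\]
where the last term belongs to $N$. So $S(t)\widetilde F$ equals $u(t)$ in $\Omega$ and $\eta(t)+\widetilde\omega(t)\times x$ in $\B$. Hence \eqref{goal} contains \eqref{d-fluid}. For $t\le1$, \eqref{d-body} follows from \eqref{bounded}. For $t\ge1$ it follows from \eqref{goal} and
\[
|\eta(t)|\le C\|S(t)\widetilde F\|_\infty,\qquad |\widetilde\omega(t)|\le C\|\nabla S(t)\widetilde F\|_\infty.
\]
The identity $\partial_t^ke^{-tA}F=S(\frac t2)\big(-AS(\frac t{2k})\big)^k\widetilde F$, together with \eqref{bounded} and \eqref{goal}, gives \eqref{d-time}.

\medskip\noindent
{\it 6. Proof of \eqref{d-div}.}
By Lemma \ref{kernel} we have $\dv G\perp N$. Thus $\PP\dv G\in Y_s$ and $e^{-tA}\PP\dv G=S(t)\dv G$. For $\Phi\in C_0^\infty(\R^3)^3$, the field $S(t)\Phi$ belongs to $W^{2,p}$ for every $p\in(1,\infty)$. We may therefore integrate by parts in $\Omega$ and in $\B$, and no boundary terms appear since $G\nu=0$. By \eqref{goal},
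\[
|\langle S(t)\dv G,\Phi\rangle|=|\langle\dv G,S(t)\Phi\rangle|\le C\|G\|_q\|\nabla S(t)\Phi\|_{q'}\le Ct^{-\frac12}\|G\|_q\|\Phi\|_{q'}.
\]
Hence $\|S(t)\dv G\|_q\le Ct^{-1/2}\|G\|_q$. Applying \eqref{goal} to $S(t/2)$ with the datum $S(t/2)\dv G$, we arrive at \eqref{d-div}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BS87}
W. Borchers and H. Sohr, On the semigroup of the Stokes operator for exterior domains in $L^q$-spaces, Math. Z. 196 (1987), 415--425.

\bibitem{EMT23}
S. Ervedoza, D. Maity and M. Tucsnak, Large time behaviour for the motion of a solid in a viscous incompressible fluid, Math. Ann. 385 (2023), 631--691.

\bibitem{FRZ23}
E. Feireisl, A. Roy and A. Zarnescu, On the motion of several small rigid bodies in a viscous incompressible fluid, J. Math. Pures Appl. 175 (2023), 216--236.

\bibitem{Ga11}
G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, Steady-State Problems, 2nd ed., Springer, 2011.

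\bibitem{H24}
T. Hishida, Stability of time-dependent motions for fluid-rigid ball interaction, J. Math. Fluid Mech. 26 (2024), arXiv:2309.13127.

\bibitem{HJ26}
T. Hishida and B. J. Jin, Large time decay of the fluid-structure semigroup subject to the Navier slip-with-friction boundary condition, arXiv:2611.26085.

\bibitem{It90}
H. Ito, Extended Korn's inequalities and the associated best possible constants, J. Elasticity 24 (1990), 43--78.

\bibitem{I89}
H. Iwashita, $L_q$-$L_r$ estimates for solutions of the nonstationary Stokes equations in an exterior domain and the Navier--Stokes initial value problems in $L_q$ spaces, Math. Ann. 285 (1989), 265--288.

\bibitem{J26}
B. J. Jin, Regularity and decay for Navier-slip fluid-structure interaction in exterior domains, arXiv:2607.19736.

\bibitem{MT18}
D. Maity and M. Tucsnak, $L^p$-$L^q$ maximal regularity for some operators associated with linearized incompressible fluid-rigid body problems, Contemp. Math. 710 (2018), arXiv:1712.00223.

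\bibitem{MS97}
P. Maremonti and V. A. Solonnikov, On nonstationary Stokes problem in exterior domains, Ann. Scuola Norm. Sup. Pisa 24 (1997), 395--449.

\bibitem{Mi82}
T. Miyakawa, On nonstationary solutions of the Navier--Stokes equations in an exterior domain, Hiroshima Math. J. 12 (1982), 115--140.

\bibitem{SS07}
Y. Shibata and R. Shimada, On a generalized resolvent estimate for the Stokes system with Robin boundary condition, J. Math. Soc. Japan 59 (2007), 469--519.

\bibitem{SSh07}
Y. Shibata and S. Shimizu, Decay properties of the Stokes semigroup in exterior domains with Neumann boundary condition, J. Math. Soc. Japan 59 (2007), 1--34.

\bibitem{SSo89}
Y. Shibata and H. Soga, Scattering theory for the elastic wave equation, Publ. Res. Inst. Math. Sci. 25 (1989), 861--887.

\end{thebibliography}
\end{document}
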